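\documentclass[12pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\dm}{d_{\max}}
\newcommand{\Var}{\operatorname{Var}}

\title{\large \bf Deleting heavy balls: a short proof of the inverse Rate-Distortion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agarwal, Sahai and Mitter proved that a black box which delivers an iid
source within distortion $D$ also carries bits reliably at every rate below
$R(D)$. We derive this from the one-line converse of Shannon's
rate-distortion theorem, using a greedy deletion and Chebyshev's inequality.
The proof needs no types, no typical sequences and no continuity of $R(D)$
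in the source distribution.
\end{abstract}

\section{Introduction}

In \cite{ASM}, Agarwal, Sahai and Mitter considered a channel about which
only one thing is known: when it is fed an iid $p_X$ sequence, its output is
within distortion $D$ of the input with high probability. They showed that
iid random codes achieve every rate below the rate-distortion function
$R_X(D)$ over such a channel.

The difficulty is that a wrong codeword may also fall in the ball of radius
$D$ around the output. Some balls have large probability, and the channel
may steer its output towards them. The remedy in \cite{ASM} is to discard
atypical codewords, estimate what remains of each ball by the method of
types, and identify the limiting exponent with $R_X(D)$.

Is it necessary to estimate the probability of a ball at all? It is not.
Fix $S<R_X(D)$ and argue in two steps:
\begin{enumerate}
\item While some ball has remaining probability above $2^{-nS}$, delete it.
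  When this stops, every ball is light by construction.
\item At most $2^{nS}$ balls were deleted. Their centers form a source code
  of rate below $R_X(D)$, so almost no probability was deleted.
\end{enumerate}
Both steps are proved below from first principles.

Section~\ref{Formulation} fixes the model, Section~\ref{Main} states the
theorem, and Section~\ref{Connections} discusses earlier work. The whole
proof is in Section~\ref{Proof}, and Section~\ref{Comments} comments on it.
The remaining sections are not needed for the main theorem. They apply the
same argument to the conditional case (Sections~\ref{Cond}
and~\ref{CondProof}), to continuous alphabets (Section~\ref{Continuous}) and
to stationary ergodic sources (Section~\ref{Ergodic}).

\section{Problem Formulation - Unconditional case}\label{Formulation}

The model is that of \cite{ASM}. Logarithms are to base 2, rates are
non-negative, and bold letters denote sequences of length $n$.

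\begin{itemize}
\item $\mathcal{X},\mathcal{Y}\rightarrow$ finite input and output
  alphabets.

\item $P\rightarrow$ the law on $\mathcal{X}^n$ of $n$ independent letters,
  each with distribution $p_X$.

\item $d:\mathcal{X}\times\mathcal{Y}\to[0,\dm]\rightarrow$ an arbitrary
  distortion function. The average distortion and the \emph{ball} with
  center $\by\in\mathcal{Y}^n$ are
  \[
  \bar d(\bx,\by)=\frac1n\sum_{t=1}^n d(x_t,y_t),\qquad
  B(\by)=\{\bx\in\mathcal{X}^n:\bar d(\bx,\by)\le D\}.
  \]

\item $D$-distortion attacker $\rightarrow$ a randomized, possibly
  non-causal map from $\mathcal{X}^\infty$ to $\mathcal{Y}^\infty$ whose
  output $Y_1^\infty$, for an iid $p_X$ input $X_1^\infty$, satisfies
  \begin{equation}\label{Attacker}
  \sup_t\Pr\left(\frac1n\sum_{u=t}^{t+n-1}d(X_u,Y_u)>D\right)\le f(n),
  \qquad f(n)\to0 .
  \end{equation}

\item Test channel $\rightarrow$ a random pair $(X,Y)$ with $X\sim p_X$.
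  Infima over test channels define the rate-distortion and distortion-rate
  functions,
  \[
  R_X(D)=\inf_{Ed(X,Y)\le D}I(X;Y),\qquad
  D_X(S)=\inf_{I(X;Y)\le S}Ed(X,Y).
  \]

\item Code of rate $R$ $\rightarrow$ a scheme that sends one of
  $\lceil2^{nR}\rceil$ messages in each block of length $n$. Encoder and
  decoder share randomness that the attacker does not see. The rate is
  \emph{achievable} if the error probability of a block tends to $0$ with
  $n$, uniformly over messages and blocks.
\end{itemize}

\section{Main results - unconditional case}\label{Main}

The following is \cite[Theorem 1]{ASM}, with an explicit error bound added.

\begin{theorem}\label{MainTheorem}
With common randomness, iid $p_X$ random codes achieve every rate $R<R_X(D)$
over every $D$-distortion attacker. More precisely, let $R<S<R_X(D)$ and
$\delta=D_X(S)-D$. Then $\delta>0$, and for every $n$ there is a decoder,
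the same for all attackers, with
\begin{equation}\label{Bound}
\Pr(\mathrm{error})\le\frac{\dm^2}{n\delta^2}+f(n)+2^{-n(S-R)}
\end{equation}
for every message in every block.
\end{theorem}

\section{Connections to earlier proofs and greedy covering}
\label{Connections}

The proof in \cite{ASM} bounds the probability of each conditional type and
sums over types. It then compares the resulting divergence with a mutual
information, and removes the typicality tolerance by continuity of $R_X(D)$
in $p_X$. Lomnitz and Feder \cite{LF} give a neat alternative. They use
types to show that maximum mutual information decoding succeeds whenever the
empirical mutual information exceeds the rate by a fixed margin. To reach
Theorem~\ref{MainTheorem} from there, one again uses typicality of the
input and continuity in $p_X$.

The closest work is the covering-packing duality of \cite{Equivalence} and
\cite{Duality}. The idea of deducing good packing from the impossibility of
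good covering is theirs. They analyze a random channel code and a random
source code side by side, and match the two calculations by symmetry within
type classes. The detailed version \cite{Duality} treats a source that is
uniform on one type class, and notes that iid sources require a further
perturbation argument. Our deletion step replaces the second random code,
the symmetry calculation and the perturbation.

The tools we use are classical. Selecting greedily until nothing more can be
selected is the device behind Feinstein's lemma \cite{Feinstein} and greedy
set covering \cite{Lovasz}. The chain (\ref{Chain}) below is Shannon's
converse \cite{Shannon}, and Lemma~\ref{Variance} is the standard variance
bound for bounded differences (compare \cite{McDiarmid}). Together they
reprove the known strong converse for lossy source coding; other proofs are
in \cite{Kieffer,KV,TW}. Strengthening a weak converse by concentration goes
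back to \cite{AGK,Marton}. The codebook and the division into three error
events are taken from \cite{ASM}. What we have not seen elsewhere is the use
of greedy deletion, in place of typicality, to define the decoder for this
problem.

\section{Proofs - unconditional case}\label{Proof}

The test channels with $I(X;Y)\le S$ form a non-empty compact set, so one of
them attains $D_X(S)$. Its distortion exceeds $D$ because $S<R_X(D)$. Hence
$\delta>0$.

\textbf{Codebook Construction}: Draw $\lceil2^{nR}\rceil$ codewords
independently from $P$, afresh for each block. Whatever the messages are,
the attacker's input is then iid $p_X$, so (\ref{Attacker}) applies.

\textbf{Deletion}: Start with $T=\mathcal{X}^n$ and an empty list
$\mathcal{L}$. While some $\by$ has $P(T\cap B(\by))>2^{-nS}$, remove
$B(\by)$ from $T$ and add $\by$ to $\mathcal{L}$. Each step lowers $P(T)$ by
more than $2^{-nS}$, so the process stops, and then
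\begin{equation}\label{Greedy}
|\mathcal{L}|\le2^{nS},\qquad
P(T\cap B(\by))\le2^{-nS}\quad\mbox{for all }\by\in\mathcal{Y}^n .
\end{equation}
The set $T$ is fixed in advance and does not depend on the codebook.

\textbf{Decoding}: On receiving $\bY$, output the message whose codeword
lies in $T\cap B(\bY)$, provided there is exactly one such message.

Let $\bX$ be the transmitted codeword. Decoding is correct unless one of the
following occurs:
\begin{itemize}
\item $E_1\rightarrow$ $\bX\notin T$.
\item $E_2\rightarrow$ $\bX\notin B(\bY)$.
\item $E_3\rightarrow$ the codeword of another message lies in
  $T\cap B(\bY)$.
\end{itemize}
By (\ref{Attacker}), $\Pr(E_2)\le f(n)$. There are at most $2^{nR}$ other
codewords, each independent of $\bY$, so (\ref{Greedy}) gives
$\Pr(E_3)\le2^{-n(S-R)}$. For $E_1$ we use one elementary fact.

\begin{lemma}\label{Variance}
Let $X_1,\dots,X_n$ be independent. If changing any one argument changes $g$
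by at most $c$, then $\Var g(\bX)\le nc^2$.
\end{lemma}
\begin{IEEEproof}
The $n$ martingale differences $E[g(\bX)|X_1^t]-E[g(\bX)|X_1^{t-1}]$ are
orthogonal and sum to $g(\bX)-Eg(\bX)$. By independence, each is at most $c$
in absolute value.
\end{IEEEproof}

If $\mathcal{L}$ is empty, $E_1$ cannot occur. Otherwise put
$g(\bx)=\min_{\by\in\mathcal{L}}\bar d(\bx,\by)$, so that
$E_1=\{g(\bX)\le D\}$. Let $\hat\bX$ be the first point of $\mathcal{L}$
nearest to $\bX$, and let $J$ be uniform on $\{1,\dots,n\}$ and independent
of $\bX$. Then
\begin{equation}\label{Chain}
\begin{split}
nS\ge I(\bX;\hat\bX)&=\sum_t I(X_t;\hat\bX,X_1^{t-1})
\ge\sum_t I(X_t;\hat X_t)\\
&=nI(X_J;\hat X_J,J)\ge nI(X_J;\hat X_J).
\end{split}
\end{equation}
The first inequality holds because $\hat\bX$ takes at most $2^{nS}$ values.
The equalities are the chain rule, since $X_t$ is independent of $X_1^{t-1}$
and $X_J$ is independent of $J$.

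So $(X_J,\hat X_J)$ is a test channel with mutual information at most $S$,
and therefore
\[
Eg(\bX)=Ed(X_J,\hat X_J)\ge D+\delta .
\]
Changing one letter changes $g$ by at most $\dm/n$. Chebyshev's inequality
and Lemma~\ref{Variance} give
\[
\Pr(E_1)=\Pr(g(\bX)\le D)\le\frac{\Var g(\bX)}{\delta^2}
\le\frac{\dm^2}{n\delta^2}.
\]
Adding the three bounds proves (\ref{Bound}), and with it
Theorem~\ref{MainTheorem}. \hfill$\blacksquare$

\section{Comments on the proof}\label{Comments}

The deletion step uses nothing about the source or the distortion. Consider
a single block with an arbitrary input law $P$, and an attacker that exceeds
distortion $D$ with probability at most $f$. Let $\alpha(K)$ be the largest
probability of a union of at most $K$ balls. Using $M$ independent codewords
of law $P$ and deleting at threshold $1/K$ gives
\begin{equation}\label{OneShot}
\Pr(\mathrm{error})\le\alpha(K)+f+\frac{M-1}{K}.
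\end{equation}

The term $\alpha$ is not an artifact of our decoder. Take $K$ balls that
attain $\alpha(K)$, and alter the attacker so that it sends each input in
their union to the center of a ball containing that input. This does not
increase the probability of excess distortion. For a given codebook, the $K$
centers are decoded to at most $K$ messages. Hence every decoder has average
error probability at least $\alpha(K)-K/M$. In the single-block model, then,
any proof of the theorem also shows that few balls cover little probability.
Inequality (\ref{OneShot}) says that nothing more has to be shown.

The price of the short proof is that $T$ is found by search, whereas
typicality is easy to test. The polynomial first term in (\ref{Bound}) is
only a matter of convenience. Under the hypothesis of Lemma~\ref{Variance},
McDiarmid's inequality \cite{McDiarmid} states that
$\Pr(g\le Eg-\delta)\le e^{-2\delta^2/(nc^2)}$, which improves that term to
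$e^{-2n\delta^2/\dm^2}$. We do not revisit the separate converse
\cite[Theorem 2]{ASM} or the amount of common randomness needed.

\section{Theorem - conditional case}\label{Cond}

Now let $V_1^\infty$ be iid $p_V$ on a finite set and known to the encoder,
the decoder and the attacker. Condition (\ref{Attacker}) is assumed for
inputs whose letters, given $V_1^\infty$, are independent with laws
$p_{X|V=V_t}$. Define $R_{X|V}(D)$ and $D_{X|V}(S)$ as before, over triples
$(V,X,Y)$ with $(V,X)\sim p_{VX}$, and with $I(X;Y|V)$ in place of $I(X;Y)$.
We recover \cite[Theorem 3]{ASM}.

\begin{theorem}\label{CondTheorem}
With common randomness, $p_{X|V}$ random codes achieve every rate
$R<R_{X|V}(D)$. For $R<S<R_{X|V}(D)$ and $\delta=D_{X|V}(S)-D$, the bound
(\ref{Bound}) holds with its first term doubled.
\end{theorem}

\section{Proofs - conditional case}\label{CondProof}

Compactness again gives $\delta>0$. Given $\bV=\bv$, draw the codebook,
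delete and decode using the law $\prod_t p_{X|V=v_t}$ in place of $P$. The
bound on $E_2$ is unchanged, and so is the bound on $E_3$ once we condition
on $V_1^\infty$. Let $g=g(\bV,\bX)$ be the distortion from $\bX$ to the
nearest center in the list for $\bV$, inserting one arbitrary center if that
list is empty. Then $E_1\subseteq\{g\le D\}$.

Let $h(\bv)$ be the minimum of $\frac1n\sum_tEd(X_t,Z_t)$ over $n$ pairs
$(X_t,Z_t)$ with $X_t\sim p_{X|V=v_t}$ and $\sum_tI(X_t;Z_t)\le nS$. It has
three properties:
\begin{enumerate}
\item $E[g|\bV=\bv]\ge h(\bv)$. This follows from the first line of
  (\ref{Chain}), which needs only independent letters.
\item Changing $v_t$ changes $h$ by at most $\dm/n$, since we may keep the
  other pairs and make $Z_t$ constant.
\item $Eh(\bV)\ge D+\delta$. To see this, generate $Z_1,\dots,Z_n$ from
  $\bX$ through the minimizing channels for $\bV$. Given $V_J$, the letter
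  $X_J$ is independent of $(\bV,J)$. Hence
  $I(X_J;Z_J|V_J)\le I(X_J;Z_J|\bV,J)\le S$, and so
  $Eh(\bV)=Ed(X_J,Z_J)\ge D_{X|V}(S)$.
\end{enumerate}
Put $G=(g-E[g|\bV])+h(\bV)$. Then $G\le g$ and $EG\ge D+\delta$. The two
summands are uncorrelated. Each has variance at most $\dm^2/n$ by
Lemma~\ref{Variance}, which for the first summand is applied conditionally
on $\bV$. Thus $\Pr(E_1)\le\Pr(G\le D)\le2\dm^2/(n\delta^2)$.
\hfill$\blacksquare$

\section{Continuous alphabets}\label{Continuous}

In \cite{ASM}, infinite alphabets are quantized so that types can be used.
Here no quantization is needed. We treat only the unconditional case.

\begin{theorem}\label{ContTheorem}
Let $\mathcal{X},\mathcal{Y}$ be standard Borel spaces, and let $d\ge0$ be
measurable with $Ed(X,y_0)<\infty$ for some $y_0\in\mathcal{Y}$. With common
randomness, iid $p_X$ random codes achieve every rate
$R<\sup_{D'>D}R_X(D')$ over every $D$-distortion attacker.
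\end{theorem}

Since $R_X$ is convex and non-increasing, the supremum equals $R_X(D)$
whenever $R_X$ is finite at some point below $D$. For the proof, choose $S$
and $\delta>0$ with $R<S<R_X(D+2\delta)$.

\subsection{Bounded distortion}

Section~\ref{Proof} used finite alphabets only to know that $d$ is bounded
and that $I(X;Y)\le S$ forces $Ed(X,Y)\ge D+\delta$. The latter now holds by
the choice of $\delta$. So for bounded $d$ the proof applies unchanged.

\subsection{Unbounded distortion}

An attacker that satisfies (\ref{Attacker}) for $d$ also satisfies it for
$d_L=\min(d,L)$. It is therefore enough to find an $L$ for which
$I(X;Y)\le S$ forces $Ed_L(X,Y)\ge D+\delta$.

Suppose a test channel violates this. The event $A=\{d(X,Y)>L\}$ then has
probability at most $(D+\delta)/L$. Set $Y'=y_0$ on $A$ and $Y'=Y$
elsewhere. Then
\[
Ed(X,Y')\le D+\delta+E[d(X,y_0)1_A],\qquad I(X;Y')\le S+H(1_A).
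\]
As $L\to\infty$, the last term of each bound tends to $0$, uniformly over
such test channels. For large $L$ this contradicts $S<R_X(D+2\delta)$.
\hfill$\blacksquare$

\section{Stationary-Ergodic Sources}\label{Ergodic}

Sources with memory are treated in \cite{ASM} and \cite{Mixing} under mixing
assumptions. Inequality (\ref{OneShot}) makes those assumptions unnecessary.
In this section we quote the strong converse instead of proving it.

Let the source be stationary and ergodic, let the alphabets be finite, and
let $D>E\min_yd(X_1,y)$. Put
$R_X(D)=\lim_n\frac1n\inf\{I(\bX;\bY):E\bar d(\bX,\bY)\le D\}$. As in
\cite{Mixing}, the attacker acts on a block of length $n$. It exceeds
distortion $D$ with probability at most $f(n)\to0$ when its input has the
law of $X_1^n$.

\begin{theorem}
With common randomness, codewords drawn independently from the law of
$X_1^n$ achieve every rate $R<R_X(D)$ over every such attacker.
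\end{theorem}
\begin{IEEEproof}
Fix $R<S<R_X(D)$. Kieffer's strong converse \cite{Kieffer} states that, for
any sequence of block source codes with at most $2^{nS}$ words, the
probability of distortion at most $D$ tends to $0$. In other words,
$\alpha(2^{nS})\to0$. Apply (\ref{OneShot}) with $K=2^{nS}$ and
$M=\lceil2^{nR}\rceil$.
\end{IEEEproof}

\end{document}
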